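\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Vis-viva Equation on the Kerr--Newman Metric\\ and Sharp Bounds on the Error of Its Classical Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relativistic vis-viva equation is extended from the Schwarzschild metric to eccentric, inclined orbits of rotating black holes. It takes one closed form, with no choice of branch, on a class of metrics that includes Kerr--Newman. The worst-case error of the classical equation on the Kerr metric is then determined exactly. At every point of every stable bound orbit, the speed $v$ in Carter's frame and the classical speed $v_N$ satisfy
$(1+\sqrt{1-\chi})/2<v/v_N<(1+\sqrt{1+\chi})/\sqrt2$,
where $\chi$ is the dimensionless spin. Both constants are optimal at each spin. The optimal constants are also found in closed form for orbits whose semilatus rectum exceeds any prescribed value, which gives the exact worst-case rate of the Newtonian limit.
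\end{abstract}

\noindent\textbf{Keywords:} orbital motion, vis-viva equation, Kerr metric, Newtonian limit

\section{Introduction}\label{sec1}

The vis-viva equation, which takes its name from Leibniz's measure of motion, is the energy integral of the Kepler problem written in terms of the size of the orbit. For a test body orbiting a mass $M$, in units with $G=c=1$, it reads
\begin{equation}\label{classical}
v_N^2=M\left(\frac2r-\frac1A\right).
\end{equation}
We reserve the letter $a$ for the spin. An orbit with pericenter $r_p$ and apocenter $r_a$ has semimajor axis $A=(r_p+r_a)/2$ and semilatus rectum $p=r_pr_a/A=A(1-e^2)$.

Peng, Yokoyama and Ichiki~\cite{PYI} derived the exact counterpart of Eq.~\eqref{classical} on the Schwarzschild metric, where the description of orbits by $p$ and $e$ goes back to Darwin~\cite{Darwin}. They checked the Newtonian limit, compared the two equations on one numerical orbit, and proposed the Kerr metric as a next step. For that metric the constants of motion are known in terms of the orbital elements. Glampedakis and Kennefick~\cite{GK} treated equatorial orbits, and Schmidt~\cite{Schmidt} treated general ones by means of five determinants and a choice of root. A compact form is available for orbits of constant radius~\cite{NgTeo}, and the inverse map is given in~\cite{Hughes}. Schmidt's elimination has recently been carried over to other separable metrics~\cite{Dai,hairy}.

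These formulas give the speed on any one orbit. They do not say how wrong Eq.~\eqref{classical} can be. That is an optimization over three orbital elements and two position coordinates at each spin, and to our knowledge it has not been solved.

In this note we first derive a short vis-viva equation for general orbits, and prove that it is always the physical branch (Theorem~\ref{thm1}). On the Kerr metric it necessarily yields the same constants as Schmidt's solution. Our main result (Theorem~\ref{thm2}) solves the optimization. It gives explicit functions $\lambda_\pm$ of the spin and of $p$ such that $\lambda_-<v/v_N<\lambda_+$ on all stable bound orbits with semilatus rectum at least $p$, and it shows that neither function can be improved.

\section{The vis-viva equation for a rotating black hole}\label{sec2}

We start from the separable metrics of Carter~\cite{Carter1,Carter2},
\begin{equation}\label{metric}
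ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2
+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\big((r^2+a^2)d\phi-a\,dt\big)^2
+\Sigma\left(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\right),
\end{equation}
where $a\ge0$, $y=a\cos\theta$ and $\Sigma=r^2+y^2$. The smooth functions $\Delta(r)$ and $\Delta_\theta(\theta)$ are positive along the orbit and otherwise arbitrary. After constant rescalings of $t$ and $\phi$, this class contains the Kerr--Newman--(anti-)de~Sitter metrics. The Kerr--Newman black hole has
\begin{equation}\label{KN}
\Delta=r^2-2Mr+\chi^2M^2,\qquad \Delta_\theta=1,\qquad \chi=\frac{\sqrt{a^2+Q^2}}{M}<1,
\end{equation}
with horizons $r_\pm=M(1\pm\sqrt{1-\chi^2})$. The Kerr metric is the case $Q=0$.

A timelike geodesic with specific energy $E$, angular momentum $L$ and Carter constant $K$ obeys
\begin{align}
\Sigma^2\dot r^2&=R(r):=P^2-\Delta\,(r^2+K),\qquad P=Er^2+b,\quad b=a(aE-L),\label{radial}\\
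\Sigma^2\dot\theta^2&=\Delta_\theta\,(K-y^2)-\frac{(L-aE\sin^2\theta)^2}{\sin^2\theta},\label{polar}
\end{align}
where the dot is the derivative with respect to proper time.

Speeds are referred to Carter's observers, whose 4-velocity is $((r^2+a^2)\partial_t+a\partial_\phi)/\sqrt{\Delta\Sigma}$ (see, e.g.,~\cite{BGJ}). They exist wherever $\Delta>0$, including the ergoregion, and they are static when $a=0$. They measure the Lorentz factor $P/\sqrt{\Delta\Sigma}$, so $P>0$ on a future-directed orbit. The speed $v$ and the spatial part $\mathbf u$ of the 4-velocity, which is the quantity used in~\cite{PYI}, satisfy
\begin{equation}\label{speed}
1+\mathbf u^2=\frac1{1-v^2}=\frac{P^2}{\Delta\Sigma},\qquad
v^2=\frac{R+\Delta\,(K-y^2)}{R+\Delta\,(K+r^2)}.
\end{equation}

Let $0<r_p\le r_a$ be zeros of $R$, understood as a double zero if they coincide. Let $\theta_0$ be a zero of the right side of Eq.~\eqref{polar}, and define
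\[
y_0=a\cos\theta_0,\qquad x=\pm\sin\theta_0\sqrt{\Delta_\theta(\theta_0)},
\]
with the sign of $L-aE\sin^2\theta_0$. For an orbit through the axis, $L=0$ and we take $\theta_0=0$. For $i=p,a$ write $\Delta_i=\Delta(r_i)$ and $\Sigma_i=r_i^2+y_0^2$. The turning points determine three numbers,
\begin{equation}\label{FN}
F=\frac{\Delta_a-\Delta_p}{r_a^2-r_p^2},\qquad N=F\Sigma_p-\Delta_p,\qquad
\delta=\frac{N+a^2x^2}{\Sigma_p\Sigma_a},
\end{equation}
with $F=\Delta'(r_p)/(2r_p)$ if $r_p=r_a$.

We assume $N>0$, which implies $F>0$. For $r_p<r_a$ this says that gravity is attractive, in the sense that $\Delta_p/\Sigma_p<\Delta_a/\Sigma_a$. It always holds outside a Kerr--Newman black hole, where $A\ge p>M$ and
\begin{equation}\label{FNKN}
F=1-\frac MA,\qquad N=Mp-\chi^2M^2+y_0^2F .
\end{equation}

The three turning points can be treated alike by regarding $P=Ez+b$ as a function of $z=r^2$, and placing the polar one at $z_0=-y_0^2$. Set $z_i=r_i^2$, $h_i=\sqrt{K+z_i}$ and $h=\sqrt{K+z_0}$. The last is real by Eq.~\eqref{polar}. The turning-point conditions become
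\begin{equation}\label{nodes}
L-aE\sin^2\theta_0=xh,\qquad P(z_0)=-axh,\qquad P(z_i)=h_i\sqrt{\Delta_i}\quad(i=p,a).
\end{equation}
The divided difference of $R$ between $z_p$ and $z_a$ vanishes. This gives $E\,[P(z_p)+P(z_a)]=Fh_a^2+\Delta_p$, so $E>0$.

With $B=b-EK$, consider
\[
H(z)=\frac{P(z)^2}{z+K}=E^2(z+K)+2EB+\frac{B^2}{z+K}.
\]
Since $R=(z+K)(H-\Delta)$, we have $H(z_p)=\Delta_p$, and the divided difference $H[z_p,z_a]$ equals $F$. If $h$ were zero, then $B=P(z_0)=0$, whence $F=E^2$, $\Delta_p=E^2\Sigma_p$ and $N=0$. Thus $h>0$ and $H(z_0)=a^2x^2$. Put $\eta=-B/(hh_ph_a)$. The first and second divided differences of $H$ are
\begin{equation}\label{divdiff}
F=H[z_p,z_a]=E^2-\eta^2h^2,\qquad \delta=H[z_0,z_p,z_a]=\eta^2 .
\end{equation}
In the same notation, Eq.~\eqref{nodes} gives
\begin{equation}\label{triple}
-ax=Eh-\eta h_ph_a,\qquad \sqrt{\Delta_p}=Eh_p-\eta hh_a,\qquad \sqrt{\Delta_a}=Eh_a-\eta hh_p .
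\end{equation}
Multiplying these out and using $\Sigma_i=h_i^2-h^2$, we find a common factor:
\begin{gather}
N=\eta^2\Sigma_p\Sigma_a-a^2x^2=hW,\qquad \eta\sqrt{\Delta_p\Delta_a}+axF=EW,\label{W}\\
W:=2\eta Eh_ph_a-E^2h-\eta^2h\,(h_p^2+h_a^2-h^2).\nonumber
\end{gather}
Hence $W>0$. If $ax\le0$, the second of Eqs.~\eqref{W} forces $\eta>0$. If $ax>0$, the first of Eqs.~\eqref{triple} does so. Therefore $\eta=+\sqrt\delta$ on every orbit. The quotient of Eqs.~\eqref{W} gives $\xi:=h/E$, Eq.~\eqref{divdiff} gives $E$, and Eq.~\eqref{nodes} gives $P=E(r^2+y_0^2-ax\xi)$. We have proved the following.

\begin{theorem}\label{thm1}
Let a future-directed timelike geodesic of the metric \eqref{metric} have turning points $r_p,r_a,\theta_0$ with $N>0$. Then
\begin{equation}\label{constants}
\xi=\frac{N}{\sqrt{\delta\Delta_p\Delta_a}+axF},\quad
E=\sqrt{\frac{F}{1-\delta\xi^2}},\quad
L=E(a\sin^2\theta_0+x\xi),\quad K=y_0^2+E^2\xi^2,
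\end{equation}
and both denominators are positive. At every point of the orbit,
\begin{equation}\label{visviva}
\boxed{\;\mathbf u^2=\frac{v^2}{1-v^2}
=\frac{F}{1-\delta\xi^2}\,\frac{(r^2+y_0^2-ax\xi)^2}{\Delta\,\Sigma}-1.\;}
\end{equation}
\end{theorem}

For Kerr--Newman orbits with $E<1$, the parameter $x$ is the usual cosine of the inclination~\cite{SW}, whose sign is that of $L$. Indeed $L=Ex(ax+\xi)$, and for $x<0$ Eq.~\eqref{triple} gives $a|x|<Eh<\xi$.

The escape velocity from a Kerr--Newman black hole follows by letting $A\to\infty$ at fixed $r_p$ and $x$. Then $F\to1$ and $\delta\to0$, and
\begin{equation}
\mathbf u_e^2=\frac{(r^2+y_0^2-ax\xi_e)^2}{\Delta\Sigma}-1,\qquad
\xi_e=\frac{2Mr_p-Q^2-a^2x^2}{\sqrt{(2Mr_p-Q^2)\Delta_p/\Sigma_p}+ax}.
\end{equation}
For $a\neq0$ it depends on the direction of launch, through $r_p$ and $x$. For $a=Q=0$ it reduces to $\mathbf u_e^2=2M/(r-2M)$, as in~\cite{PYI}.

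\section{Comparison with the classical vis-viva equation}\label{sec3}

From here on the metric is Kerr--Newman.

\subsection{Schwarzschild and Newtonian limits}

Define the correction factor $\alpha$ by $E^2=1-\alpha M/A$. For $a=Q=0$, Eq.~\eqref{visviva} is $1+\mathbf u^2=E^2/(1-2M/r)$, and Eq.~\eqref{constants} gives
\[
\delta\xi^2=\frac{M^2/A^2}{(1-2M/r_p)(1-2M/r_a)},\qquad
\alpha=\frac{1-4M/p}{1-(3+e^2)M/p}.
\]
This is the equation of~\cite{PYI}. For general $a$ and $Q$, Eq.~\eqref{divdiff} gives $\alpha=1-A\,\delta E^2\xi^2/M$. At large $p$ we have $\delta=(M/A^2p)[1+O(M/p)]$ and $\xi=\sqrt{Mp}\,[1-ax/\sqrt{Mp}+O(M/p)]$, so
\[
\alpha=1-\frac MA\left[1-\frac{2ax}{\sqrt{Mp}}+O\!\left(\frac Mp\right)\right].
\]
The rest of this section replaces such expansions by inequalities valid on all bound orbits. We set $M=1$.

\subsection{The radial roots of a bound orbit}

By a \emph{bound orbit} we mean a future-directed timelike geodesic confined between zeros $r_+<r_p\le r_a<\infty$ of $R$. We require $R>0$ on $(r_p,r_a)$ if $r_p<r_a$, and $R'(r_p)=0\ge R''(r_p)$ if $r_p=r_a$. This covers all stable orbits and the marginally stable ones.

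The arrangement of the roots is classical for the Kerr metric~\cite{Wilkins,CLL}; see~\cite{Piattella} for a treatment by Vieta's formulas. We include the argument in order to cover $Q\ne0$. With $\beta=1-E^2$, we have $R=-\beta r^4+2r^3+\cdots$, and $R>0$ on $(r_-,r_+)$. Counted with multiplicity, $R$ therefore has a third zero in $[r_+,r_p]$. If $\beta\le0$, then $R>0$ at large $r$, and there is a fourth zero in $[r_+,\infty)$. This is impossible, because $R$ is cubic for $\beta=0$, and its roots sum to $2/\beta<0$ for $\beta<0$. So $\beta>0$, and the fourth root is at most $r_-\le\chi$. Eq.~\eqref{polar} gives
\[
K-(L-aE)^2=\Sigma^2\dot\theta^2+\beta y^2+L^2\cot^2\theta\ge0,
\]
so $R(0)=b^2-\chi^2K\le0$. Consequently
\begin{equation}\label{roots}
\begin{gathered}
R=\beta(r_1-r)(r-r_2)(r-r_3)(r-r_4),\\
0\le r_4\le r_-\le\chi<1<r_+\le r_3\le r_2=r_p\le r_1=r_a .
\end{gathered}
\end{equation}

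Let $e_1,\dots,e_4$ be the elementary symmetric functions of the roots. The odd part of Eq.~\eqref{radial} gives $\beta=2/e_1$ and $K=e_3/e_1$. The even part is the polynomial identity
\begin{equation}\label{even}
(Ez+b)^2=(z+\chi^2)(z+K)-\beta\,(z^2+e_2z+e_4).
\end{equation}
Its left side is a square. This yields the inequality on which both bounds rest:
\begin{equation}\label{key}
2(z^2+e_2z+e_4)\le(z+\chi^2)(e_1z+e_3)\qquad\text{for every real }z.
\end{equation}
We use the abbreviations
\begin{gather*}
S=r_1+r_2=2A,\qquad w=r_3+r_4,\qquad \Pi=r_3r_4,\qquad s_i=1/r_i\quad(i\le3),\\
m=s_1+s_2=2/p,\qquad n=s_1+s_3,\qquad j=s_2+s_3 .
\end{gather*}
Then $e_1=S+w$, and
\begin{equation}\label{Kroots}
e_1K=r_1r_2w+S\Pi,\qquad e_1(K+r_i^2)=S(r_i+r_3)(r_i+r_4)\quad(i=1,2).
\end{equation}
If $\chi=0$, then $b=0$, and Eq.~\eqref{even} gives $e_4=0$ and $e_3=2e_2$. That is,
\begin{equation}\label{schw}
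r_4=0,\qquad s_1+s_2+s_3=\tfrac12\qquad(\chi=0).
\end{equation}

The roots also limit the latitude. At any point of the orbit, Eq.~\eqref{polar} gives
\[
(b-Ey^2)^2\le(a^2-y^2)(K-y^2)\le(\chi^2-y^2)(K-y^2).
\]
Hence Eq.~\eqref{even} at $z=-y^2$ implies
\[
0\le y^4-e_2y^2+e_4=y^2(y^2-r_2w-\Pi)-r_1\big[(r_2+w)y^2-r_2\Pi\big].
\]
Since $y^2<1<r_2w$, it follows that
\begin{equation}\label{lat}
y^2\le\frac{r_2\Pi}{r_2+w}.
\end{equation}

\subsection{Parabolic comparison orbits}\label{secpar}

The extremal orbits will be the equatorial ones with $E=1$ on the Kerr metric with $a=\chi$. Upper signs refer to retrograde motion and lower signs to prograde motion. Put
\[
q=q_\pm=1+\sqrt{1\pm\chi},\qquad\text{so that}\quad q^2=2q\pm\chi .
\]
For $L=\mp l$ and $k=l\pm\chi$, such an orbit has $K=k^2$ and $R=2r(r-\rho_2)(r-\rho_3)$, where
\begin{equation}\label{rho}
\rho_2+\rho_3=\frac{l^2}2,\qquad \rho_2\rho_3=k^2,\qquad
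\rho_2=\frac{l^2}{4}\Big(1+\sqrt{1-16k^2/l^4}\Big).
\end{equation}
We take $l\ge2q$. At $l=2q$ we have $k=\rho_2=\rho_3=q^2$, which is the radius of the marginally bound circular orbit~\cite{BPT}. As $l$ grows, $k/l^2$ decreases, so $\rho_2$ increases to infinity. Throughout, $\rho_2\ge k\ge q^2>r_+$.

Let $p_\pm=2q_\pm^2$. To a semilatus rectum $p\ge p_\pm$ we assign the value of $l$ for which $\rho_2=p/2$. To $p<p_\pm$ we assign $l=2q_\pm$. With this value of $l$, define $\nu=1/\rho_3$ and
\begin{equation}\label{lamdef}
\lambda_-(p)=k/l\quad\text{(lower signs)},\qquad
\lambda_+(p)=\sqrt{\rho_3/2}\quad\text{(upper signs)}.
\end{equation}
The function $\lambda_-=1-\chi/l$ is nondecreasing in $p$. The function $\lambda_+$ is nonincreasing, because $\rho_3=4(1+\chi/l)^2/(1+\sqrt{1-16k^2/l^4})$.

For $p\ge p_\pm$, Eq.~\eqref{rho} gives $p^2-l^2p+4k^2=0$. With the lower signs this becomes $p^2(1-\lambda_-)^2=\chi^2(p-4\lambda_-^2)$. With the upper signs $\lambda_+=k/\sqrt p$, and it becomes $(\lambda_+\sqrt p-\chi)^2=p+4\lambda_+^2$. Moreover,
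\begin{equation}\label{lamest}
\lambda_-\le\frac{p^2}{p^2+4\chi^2}\quad(p\ge p_-),\qquad
\lambda_+>1+\frac{\chi}{\sqrt p}\quad(p\ge p_+).
\end{equation}
The first inequality follows from $4\chi k\le2p\le p^2$, and the second from $l^2>p$. They select the roots of the two quadratics, and we obtain
\begin{align}
\lambda_-(p)&=\begin{cases}\dfrac{1+\sqrt{1-\chi}}2,&p\le p_-,\\[2ex]
\dfrac{p^2-\chi\sqrt{p\,(p^2-4p+4\chi^2)}}{p^2+4\chi^2},&p\ge p_-,\end{cases}\label{lamminus}\\[1ex]
\lambda_+(p)&=\begin{cases}\dfrac{1+\sqrt{1+\chi}}{\sqrt2},&p\le p_+,\\[2ex]
\dfrac{\chi\sqrt p+\sqrt{p^2-4p+4\chi^2}}{p-4},&p\ge p_+.\end{cases}\label{lamplus}
\end{align}
On the comparison orbit, $P$ vanishes at $z=\mp\chi k$. We now apply Eq.~\eqref{key} at this value of $z$ to an arbitrary bound orbit.

\subsection{Lower bound on the speed}\label{seclow}

Fix a bound orbit, and take the lower signs with the value of $l$ assigned to its $p$. We first show that
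\begin{equation}\label{lowroot}
s_2+\frac1w<\frac{l^2}{2k^2}=\frac1{2\lambda_-^2}.
\end{equation}
For $\chi=0$ this follows from Eq.~\eqref{schw}. For $\chi>0$ put $z=\chi k$ and $g=(z+\chi^2)/2=\chi l/2$. Eq.~\eqref{key} becomes
\begin{equation}\label{keylow}
(\Pi+z)(z+r_1r_2-gS)+w\,[zS-g(z+r_1r_2)]\le0 .
\end{equation}

\emph{Case $p\ge p_-$.} Here $m=1/\rho_2$, so $m+\nu=l^2/(2k^2)$ and $m\nu=1/k^2$. It follows that
\begin{equation}\label{aux}
\frac gz-m=\nu(1-gm),\qquad (1-gm)-m(g-z\nu)=\frac lk(1-\chi km)\ge0,
\end{equation}
where we used $k\le\rho_2$. Also $g\le l/2\le\sqrt{\rho_2}\le\rho_2$, so
\[
J:=1-gm+zs_1s_2>1-gm\ge0 .
\]
The coefficient of $\Pi$ in Eq.~\eqref{keylow} is $r_1r_2J>0$, so that term may be dropped. Dividing by $zwr_1r_2$ and using the first of Eqs.~\eqref{aux}, we get
\[
\frac Jw\le\frac gz-m+gs_1s_2=\nu J+s_1s_2\,(g-z\nu).
\]
Since $0<s_2<m$, the second of Eqs.~\eqref{aux} gives
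\[
s_2(g-z\nu)\le\max\{0,\,m(g-z\nu)\}\le1-gm<J .
\]
Thus $1/w<\nu+s_1$. Adding $s_2$ gives Eq.~\eqref{lowroot}.

\emph{Case $p<p_-$.} Here $z=\chi q^2$ and $g=\chi q<q\le r_+$. For any $X,Y\ge r_+$,
\[
z+XY-g(X+Y)=(X-g)(Y-g)+\chi(1-\chi)q^2>0 .
\]
We may again drop $\Pi$ from Eq.~\eqref{keylow}. The remainder regroups as
\[
z\,[z+r_2w-g(r_2+w)]+r_1\,[z(r_2+w)-g(z+r_2w)]\le0 .
\]
The first bracket is positive, so the second is negative. With $T=s_2+1/w$, this says that $qT<1+\chi q^2s_2/w\le1+\chi q^2T^2/4$. Equivalently,
\[
(1-q^2T/2)(1-\chi T/2)>0 .
\]
The second factor is positive because $T<2$. Hence $T<2/q^2$, which is Eq.~\eqref{lowroot}.

\emph{From the roots to the speed.} Fix a point $(r,y)$ of the orbit, and let $f(r)=(2/r-1/A)(K+r^2)$. Eqs.~\eqref{lat}, \eqref{Kroots} and \eqref{lowroot} give
\begin{equation}\label{peri}
K-y^2\ge K-\frac{r_2\Pi}{r_2+w}=\frac{r_1w\,(K+r_2^2)}{S(r_2+w)}
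=\frac{f(r_2)}{2(s_2+1/w)}>\lambda_-^2f(r_2).
\end{equation}
Next, $e_1(r_1-r)/S\le r_1-r+w$ and $e_1K\ge r_1r_2w$. Therefore
\begin{align}
f(r)-f(r_2)&=2(r-r_2)\left[\frac{r_1-r}S-\frac K{rr_2}\right]\nonumber\\
&\le\beta(r-r_2)(r_1-r)\left(1-\frac wr\right)\le\frac R{r^2}.\label{fdiff}
\end{align}
Eqs.~\eqref{peri} and \eqref{fdiff} give $K-y^2-\lambda_-^2f(r)>-\lambda_-^2R/r^2$. By Eq.~\eqref{speed},
\begin{align*}
P^2(v^2-\lambda_-^2v_N^2)&=R\,(1-\lambda_-^2v_N^2)+\Delta\,[K-y^2-\lambda_-^2f(r)]\\
&>R\left[1-\lambda_-^2\left(1-\frac1A+\frac{\chi^2}{r^2}\right)\right].
\end{align*}
The last bracket is positive, because $\lambda_-^2\le\lambda_-\le(1+\chi^2/r^2)^{-1}$. For $p\ge p_-$ this follows from Eq.~\eqref{lamest} and $r>p/2$. For $p<p_-$ it follows from $q/2\le r_+/2=(1+\chi^2/r_+^2)^{-1}$. Since $R\ge0$, we conclude that $v>\lambda_-v_N$.

\subsection{Upper bound on the speed}\label{secup}

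Now take the upper signs. We first show that
\begin{equation}\label{uproot}
n>\nu\,(1+r_4j).
\end{equation}
For $\chi=0$, Eq.~\eqref{schw} gives $n=\frac12-s_2>\frac12-\min\{m,\frac14\}=\nu$, as required.

For $\chi>0$, put $z=-\chi k$ in Eq.~\eqref{key} and divide by $\chi r_1r_2r_3$. In terms of the elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$ of $s_1,s_2,s_3$, the result is
\[
l-2k\sigma_1-\chi kl\sigma_2+\chi k(2k-lr_4)\sigma_3
+r_4\left(\frac2\chi+l\sigma_1-2k\sigma_2\right)\le0 .
\]
Here $2k>lr_4$, $j<\sigma_1<m+n$, and $\sigma_2=mn-s_1^2=mj-s_2^2$. Hence
\begin{equation}\label{U}
U:=l-2k(m+n)-\chi kl\,mn+r_4\left(\frac2\chi+lj-2k\sigma_2\right)<0 .
\end{equation}
Suppose that Eq.~\eqref{uproot} fails. We show that $U\ge0$, which is a contradiction.

\emph{Case $p\ge p_+$.} Here $m=1/\rho_2$, and Eq.~\eqref{rho} gives $\nu(2k+\chi klm)=l-2km$. Therefore $n(2k+\chi klm)\le(1+r_4j)(l-2km)$, and
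\[
U\ge r_4\left(\frac2\chi+2k(mj-\sigma_2)\right)\ge0 .
\]

\emph{Case $p<p_+$.} Here $l=2q$ and $k=1/\nu=q^2$. Since $s_2\le s_3$, we have $m\le n$, $j\le2n$ and $\sigma_2\le n^2$. Using these and then $1-q^2n\ge-r_4j$, we get
\[
U\ge2q(1-q^2n)(1+\chi n)+2r_4\left(\frac1\chi+qj-q^2n^2\right)
\ge2r_4\left(\frac1\chi-q(q+2\chi)n^2\right).
\]
The supposition also gives $q^2n\le1+2\chi n$, that is, $n\le1/(2q-\chi)$. Since $\chi<1$ and $q\ge2$,
\[
\chi q(q+2\chi)+4\chi q\le q^2+6q\le4q^2 .
\]
Thus $\chi q(q+2\chi)\le(2q-\chi)^2$, and $U\ge0$. This proves Eq.~\eqref{uproot}.

\emph{From the roots to the speed.} Split the classical speed into radial and transverse parts, $v_N^2=V_r+V_\perp$, where
\[
V_r=\frac{(r_1-r)(r-r_2)}{Ar^2},\qquad V_\perp=\frac p{r^2}.
\]
Eq.~\eqref{speed} gives the corresponding estimate
\begin{equation}\label{split}
v^2\le\frac R{\Delta r^2}+\frac K{K+r^2}.
\end{equation}
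For the transverse part, Eqs.~\eqref{Kroots} and \eqref{uproot} give
\begin{equation}\label{apo}
\frac{K}{(K+r^2)V_\perp}\le\frac{Kr_1^2}{p\,(K+r_1^2)}
=\frac{1+r_4(s_1+j)}{2n(1+r_4s_1)}\le\frac{1+r_4j}{2n}<\lambda_+^2 .
\end{equation}
For the radial part, Eq.~\eqref{roots} gives
\begin{equation}\label{rad}
\frac R{\Delta r^2}=\frac S{e_1}\,\frac{(r-r_3)(r-r_4)}{(r-r_+)(r-r_-)}\,V_r\le\frac r{r-\chi}\,V_r .
\end{equation}
So $v<\lambda_+v_N$ wherever $r/(r-\chi)\le\lambda_+^2$. If $p\ge p_+$, this condition holds on the whole orbit. Indeed $r>p/2$ and $p\ge8$, so by Eq.~\eqref{lamest}
\[
\frac r{r-\chi}\le1+\frac{2\chi}{p-2\chi}\le1+\frac{2\chi}{\sqrt p}<\lambda_+^2 .
\]

It remains to treat $p<p_+$ at points where $r/(r-\chi)>q^2/2$. Since $q^2\ge4+\chi$, such points have $r<\chi+2\chi/(q^2-2)\le\chi+\frac23$. Hence $r(r+1)<\frac83(\chi+\frac23)\le4+\chi\le q^2$. As $S>r+1$,
\[
\lambda_+^2v_N^2=q^2\left(\frac1r-\frac1S\right)>\frac{q^2}{r(r+1)}>1>v^2 .
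\]
Thus $v<\lambda_+v_N$ in all cases.

\subsection{Optimality and the resulting accuracy}

Let $Q=0$. Fix $l>2q_\pm$, and consider equatorial geodesics with $L=\mp l$ and $E\to1^-$. They have $r_4=0$. Two further roots tend to the simple roots $\rho_2$ and $\rho_3$, and the last tends to $+\infty$ because $e_1=2/\beta$. Since $\rho_2>r_+$ and $\rho_2^2>k$, these geodesics have $P>0$ and are bound orbits for $E$ close to $1$. Their semilatus rectum tends to $2\rho_2$. At the apsides $v^2=K/(K+r^2)$, so Eq.~\eqref{Kroots} gives
\[
\frac{v^2}{v_N^2}\bigg|_{r_p}=\frac1{2(s_2+s_3)}\to\frac{k^2}{l^2},\qquad
\frac{v^2}{v_N^2}\bigg|_{r_a}=\frac1{2(s_1+s_3)}\to\frac{\rho_3}2 .
\]
Given $p_0$, let $l$ decrease to the value assigned to $p_0$ in Section~\ref{secpar}. Then $2\rho_2>p_0$ throughout. The prograde pericenter ratio tends to $\lambda_-(p_0)^2$, and the retrograde apocenter ratio tends to $\lambda_+(p_0)^2$. Together with Sections~\ref{seclow} and \ref{secup} and the monotonicity of $\lambda_\pm$, this proves the main result.

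\begin{theorem}\label{thm2}
Let $0\le\chi<1$, and let $\lambda_\pm$ be given by Eqs.~\eqref{lamminus} and \eqref{lamplus}, with $p$ in units of $M$. At every point of every bound orbit of a Kerr--Newman black hole,
\begin{equation}\label{main}
\boxed{\;\frac{1+\sqrt{1-\chi}}2\le\lambda_-(p)<\frac v{v_N}<\lambda_+(p)\le\frac{1+\sqrt{1+\chi}}{\sqrt2}.\;}
\end{equation}
On the Kerr metric these bounds are optimal. For every spin and every $p_0\ge0$, the infimum and supremum of $v/v_N$ over all points of all bound orbits with $p\ge p_0$ are $\lambda_-(p_0)$ and $\lambda_+(p_0)$.
\end{theorem}

Table~\ref{table1} lists some values of these closed forms. For large $p$,
\[
\lambda_\pm=1\pm\chi\sqrt{M/p}+O(M/p).
\]
On the Kerr metric the square-root term reflects the rotation of Carter's observers, whose speed at large $r$ is about $a\sin\theta/r$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
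\hline
$\chi$ & all bound orbits & orbits with $p\ge100M$\\
\hline
$0$ & $(1,\ 1.414)$ & $(1,\ 1.021)$\\
$0.5$ & $(0.854,\ 1.573)$ & $(0.951,\ 1.073)$\\
$0.9$ & $(0.658,\ 1.682)$ & $(0.912,\ 1.115)$\\
$\to1$ & $(0.5,\ 1.707)$ & $(0.902,\ 1.125)$\\
\hline
\end{tabular}
\caption{Infimum and supremum of $v/v_N$ on the Kerr metric, rounded to three decimals.}
\label{table1}
\end{table}

In the Schwarzschild setting of~\cite{PYI}, the theorem reads
\[
1<\frac v{v_N}<\min\left\{\sqrt2,\ (1-4M/p)^{-1/2}\right\}.
\]
There the classical equation always underestimates the speed, and always by a factor less than $\sqrt2$.

\section{Conclusion}

Eq.~\eqref{visviva} removes the assumption of spherical symmetry from the relativistic vis-viva equation. One expression covers prograde, polar and retrograde orbits of any eccentricity. It holds for all bound orbits of Kerr--Newman black holes and, under the condition $N>0$, for every metric of the form \eqref{metric}.

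Theorem~\ref{thm2} gives the exact worst-case error of the classical equation on the Kerr metric. Over all subextremal spins, the ratio $v/v_N$ has infimum $1/2$ and supremum $1+1/\sqrt2$. At each spin the extremes are approached by nearly parabolic equatorial orbits: the infimum at a prograde pericenter, and the supremum at a retrograde apocenter.

The constants refer to Boyer--Lindquist orbital elements and to Carter's observers. The speed seen by any other observer follows from Eq.~\eqref{constants}, but we have not determined the optimal constants for other families, such as the zero-angular-momentum observers. For $Q\neq0$ the bounds hold, but we do not claim that they are optimal.

\begin{thebibliography}{99}
\bibitem{PYI} Q.~Peng, S.~Yokoyama and K.~Ichiki, General relativistic approach to the vis-viva equation on Schwarzschild metric, arXiv:2404.10302.
\bibitem{Darwin} C.~Darwin, The gravity field of a particle, Proc. R. Soc. A \textbf{249}, 180 (1959); \textbf{263}, 39 (1961).
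\bibitem{GK} K.~Glampedakis and D.~Kennefick, Phys. Rev. D \textbf{66}, 044002 (2002), arXiv:gr-qc/0203086.
\bibitem{Schmidt} W.~Schmidt, Celestial mechanics in Kerr spacetime, Class. Quantum Grav. \textbf{19}, 2743 (2002), arXiv:gr-qc/0202090.
\bibitem{NgTeo} T.~Ng and E.~Teo, Parametric solutions to the Kerr separatrix, arXiv:2502.18141.
\bibitem{Hughes} S.~A.~Hughes, Parameterizing black hole orbits for adiabatic inspiral, arXiv:2401.09577.
\bibitem{Dai} Q.~Dai, X.~Fang, X.-M.~Kuang and J.~Jing, Resonant bound orbits and kludge waveforms in rotating Konoplya--Zhidenko black hole spacetime, arXiv:2608.29234.
\bibitem{hairy} Gravitational waveforms from resonant bound orbits around a hairy Kerr black hole, arXiv:2612.41087.
\bibitem{Carter1} B.~Carter, Global structure of the Kerr family of gravitational fields, Phys. Rev. \textbf{174}, 1559 (1968).
\bibitem{Carter2} B.~Carter, Hamilton--Jacobi and Schr\"odinger separable solutions of Einstein's equations, Commun. Math. Phys. \textbf{10}, 280 (1968).
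\bibitem{BGJ} D.~Bini, A.~Geralico and R.~T.~Jantzen, Gyroscope precession along bound equatorial plane orbits around a Kerr black hole, arXiv:1607.08427.
\bibitem{SW} L.~C.~Stein and N.~Warburton, Location of the last stable orbit in Kerr spacetime, Phys. Rev. D \textbf{101}, 064007 (2020).
\bibitem{Wilkins} D.~C.~Wilkins, Bound geodesics in the Kerr metric, Phys. Rev. D \textbf{5}, 814 (1972).
\bibitem{CLL} G.~Comp\`ere, Y.~Liu and J.~Long, Classification of radial Kerr geodesic motion, Phys. Rev. D \textbf{105}, 024075 (2022).
\bibitem{Piattella} O.~F.~Piattella, Geodesics in black-hole spacetimes: a qualitative classification using Vieta's formulae, arXiv:2610.22399.
\bibitem{BPT} J.~M.~Bardeen, W.~H.~Press and S.~A.~Teukolsky, Astrophys. J. \textbf{178}, 347 (1972).
\end{thebibliography}

\end{document}
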